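\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithmic}
\usepackage[small,compact]{titlesec}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\floatstyle{ruled}
\newfloat{algo}{tbp}{lop}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{An elementary $O(m\log^2 n)$ solver for SDD linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Koutis, Miller and Peng on symmetric diagonally dominant systems. Given such a matrix $A$, of order $n$ and with $m$ non-zero entries, and a vector $b$, our algorithm approximates $A^+b$ to relative error $\epsilon$ in the $A$-norm, in expected time
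$$O(m\log^2 n\,\log(1/\epsilon)).$$
The answer is always correct, the entries may have arbitrary magnitudes, and no $\log\log n$ factors are hidden. The solver averages the iterates of a randomized momentum method, preconditioned by shortest-path trees glued together. The proof does not use low-stretch spanning trees, matrix concentration, sparsifiers, Chebyshev iteration or recursive preconditioning. Its tools are the inequalities of Cauchy--Schwarz and Markov, and Dijkstra's algorithm.
\end{abstract}

\section{Introduction}

A symmetric matrix $A$ is diagonally dominant (SDD) if $A_{ii}\ge\sum_{j\ne i}|A_{ij}|$ for every $i$. Linear systems in such matrices underlie fast algorithms for flows, graph partitioning, random spanning trees and discretized elliptic equations. Spielman and Teng \cite{ST04} were the first to solve them in nearly-linear time. Koutis, Miller and Peng \cite{KMP10} reduced the time to $\tilde O(m\log^2 n\log(1/\epsilon))$, where $\tilde O$ hides a power of $\log\log n$.

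This bound has since been reproved and improved several times. Every proof of it that we know relies on a separate, substantial theorem that constructs a tree or sparse subgraph of nearly optimal stretch. The simple solvers that avoid such a theorem have weaker proven bounds, and they rely on matrix concentration instead.

In this paper we prove the bound from first principles. The main ingredient is an iteration with a half-page analysis, which converges so quickly that a crude tree suffices as its preconditioner. Such a tree can be built and analyzed in about a page.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:prior} reviews the earlier proofs and the ideas we borrow. Section~\ref{sec:contrib} states the result and explains the simplification. The iteration is analyzed in Section~\ref{sec:iter}, the tree is built in Section~\ref{sec:tree}, and Section~\ref{sec:solver} combines them. The Appendix contains the standard reduction from SDD matrices to graphs.

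\section{Preliminaries}\label{sec:prelim}

As in \cite{KMP10}, arithmetic is exact, and an arithmetic operation or a uniform draw from $[0,1]$ takes unit time. For a positive semi-definite matrix $M$ we write $\norm{x}_M^2=x^TMx$, and $M^+$ is its pseudoinverse. We write $\one$ for the all-ones vector and $\one_i$ for a standard basis vector.

Throughout, $G=(V,E,w)$ is a connected simple graph with $n\ge2$ vertices, $m$ edges and positive weights. The \emph{length} of an edge is $r_e=1/w_e$, and $d_X$ denotes distance in a graph $X$. Orient the edges arbitrarily and put $\chi_e=\one_u-\one_v$ for $e=uv$. Let $\Gamma$ be the matrix with rows $\chi_e^T$, let $W=\mathrm{diag}(w)$ and let $R=W^{-1}$. The Laplacian of $G$ is $L=\Gamma^TW\Gamma$, so $\norm{y}_L^2=\sum_e w_e(\chi_e^Ty)^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
f^T\Gamma y\le\norm{f}_R\,\norm{y}_L\qquad\text{for all } f\in\R^E,\ y\in\R^V.
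\end{equation}

Let $T$ be a rooted tree with edge lengths $r_a$, some of whose nodes are called \emph{terminals}. The \emph{tree matrix} $Z_T$ is indexed by the terminals. Its $(u,v)$ entry is the length of the common part of the paths from $u$ and from $v$ to the root. If $p(a)$ denotes the sum of a vector $p$ over the terminals below the edge $a$, then
\begin{equation}\label{eq:tree}
p^TZ_Tp=\sum_{a\in T}r_a\,p(a)^2,\qquad\text{and in particular}\qquad \norm{\one_u-\one_v}_{Z_T}^2=d_T(u,v).
\end{equation}
Two operations take time linear in the size of $T$.
\begin{itemize}
\item \emph{Multiplying by $Z_T$.} An upward pass computes all the $p(a)$. A downward pass computes $(Z_Tp)_v$, which is the sum of $r_a\,p(a)$ over the edges above $v$.
\item \emph{Pruning to a non-empty set $S$ of terminals.} Delete the branches that contain no node of $S$. Then bypass every non-root node outside $S$ that has one child, adding the two lengths. The entries of $Z_T$ indexed by $S$ do not change. All leaves now lie in $S$, so at most $2|S|$ nodes remain.
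\end{itemize}

\section{Prior work on SDD solvers and tree embeddings}\label{sec:prior}

Preconditioning a graph by a spanning tree goes back to Vaidya \cite{Vai91}. The quality of a tree $T$ is measured by the \emph{stretch} $d_T(u,v)/r_{uv}$ of the edges of $G$, a notion due to Alon et al.\ \cite{AKPW95}. Spanning trees of average stretch $\tilde O(\log n)$ were constructed in \cite{ABN08,AN12} by intricate decompositions. A much simpler algorithm was recently found by Dorkofikis et al.\ \cite{DHP26}, but its stretch bound is $O(\log^5n)$.

The proof of Koutis, Miller and Peng \cite{KMP10} scales up the tree of \cite{ABN08} and samples the other edges by stretch. The sample is analyzed with a matrix concentration theorem. Repeating this gives a chain of graphs, which is passed to the recursive Chebyshev solver of Spielman and Teng. Refinements of this framework reduced the time for constant accuracy to $\tilde O(m\log n)$ \cite{KMP11}, $\tilde O(m\sqrt{\log n})$ \cite{CKP14} and $\tilde O(m)$ \cite{JS21}.

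The simplest earlier proof that we know, and the closest to ours, is that of Kelner, Orecchia, Sidford and Zhu \cite{KOSZ13}. They take the tree of \cite{AN12} and repeatedly correct a flow around a random fundamental cycle, using a data structure for tree paths. The flow is then converted to potentials. This gives time $\tilde O(m\log^2n\log(n/\epsilon))$, and a further argument with several runs of the solver removes the $n$ from the last factor. They also discuss doing without spanning trees. Lee and Sidford \cite{LS13} accelerated their method and lowered the exponent from $2$ to $3/2$.

The randomized Gaussian elimination of Kyng and Sachdeva \cite{KS16} needs no tree at all. Its analysis uses concentration for matrix martingales and gives $O(m\log^3n)$ time, which falls short of the theorem of \cite{KMP10}.

Most of our ingredients have precedents. From \cite{KOSZ13} we take single-edge updates, sampled in proportion to one plus the stretch and analyzed in expectation, and the use of a flow to bound the error of potentials. Accelerating such updates is the idea of \cite{LS13}. Computing one exact residual per batch of random steps is the variance reduction of Johnson and Zhang \cite{JZ13}, and our iteration is a stripped-down relative of its accelerated forms \cite{All17,ZSC18}. Averaged and frictionless momentum methods with restarts are studied in \cite{DM21,WSF26}. Executing a batch of tree updates by halving and pruning is due to Deweese et al.\ \cite{DGM16}.

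Our tree descends from the hierarchical decompositions of Bartal \cite{Bar96}. Cohen et al.\ \cite{CMP14} glued the shortest-path trees of such a hierarchy, pruned the result, and showed that solvers can use it in place of a spanning tree. For polynomially bounded lengths, Becker, Emek and Lenzen \cite{BEL20} construct trees with the same parameters as ours: stretch $O(\log^2n)$ and $O(\log n)$ copies of each edge. Lemma~\ref{lem:balls} is the classical ball-growing argument \cite{Awe85,LR99,GVY96}. Pieces whose size is proportional to their distance from a given set are familiar from Whitney decompositions and from \cite{CKR04}.

\section{Our contribution}\label{sec:contrib}

We start by asking how good the tree really has to be. With total stretch $\tau$, the method of \cite{KOSZ13} spends $O(\tau\log n)$ time to reduce the error by a constant factor, so it needs a nearly optimal tree. Our iteration spends $O(\sqrt{m\tau\log n})$, so $\tau=O(m\log^3n)$ is enough. That leaves room for three logarithms: one for ball growing, one for the levels of a recursion, and one for letting every level use its own copy of each edge. We obtain the main theorem of \cite{KMP10} without its $\log\log n$ factors.

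\begin{theorem}\label{thm:main}
Let $A$ be an $n\times n$ SDD matrix with $m$ non-zero entries, let $b\in\R^n$ and let $0<\epsilon\le1/2$. There is a randomized algorithm, with expected running time $O(m\log^2n\log(1/\epsilon))$, whose output $x$ always satisfies $\norm{x-A^+b}_A<\epsilon\norm{A^+b}_A$.\footnote{Zero rows of $A$ are discarded, so that $n\le m$. If $A^+b=0$, no vector satisfies the strict inequality, and the algorithm returns the exact answer $0$.}
\end{theorem}

Two observations keep the proof short. The first concerns the iteration. Momentum is an accumulated sum of residuals, so if it stays bounded, the average iterate has a small residual. One energy inequality bounds the momentum. This gives the accelerated rate directly in the $L$-norm, and it also gives an error bound that the algorithm can compute. There is thus no conversion from flows to potentials, no factor $\log(n/\epsilon)$ to remove, and no chance of a wrong answer.

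The second concerns the tree. The usual hierarchies halve the diameter at each level, and must contract and restore short edges when the weights have a wide range. We choose a random center and make each piece small compared with its distance from that center. As in randomized selection, this halves the expected \emph{number of vertices} in a piece, whatever the weights are.

The table lists what each proof needs. In ours, the parts that replace the imported results are proved in full below.

\begin{center}\small
\begin{tabular}{|l|p{4.9cm}|p{7.4cm}|}
\hline
Proof & Imported & Proved in the paper\\ \hline
\cite{KMP10} & low-stretch spanning trees, matrix concentration, recursive Chebyshev solver & oversampling, incremental sparsifier, chain of graphs\\ \hline
\cite{KOSZ13} & low-stretch spanning trees & progress of a cycle update, path data structure, initial error, conversion to potentials, removal of the extra $\log n$\\ \hline
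Here & Dijkstra's algorithm & averaging, tree by ball growing, batching\\ \hline
\end{tabular}
\end{center}

\subsection{Implications for solvers based on low-stretch trees}\label{sec:impl}

A reader who accepts low-stretch spanning trees as given, as \cite{KMP10,KOSZ13} do, can skip the construction in Section~\ref{sec:tree}. Abraham and Neiman \cite{AN12} compute a spanning tree of total stretch $O(m\log n\log\log n)$ in time $O(m\log n\log\log n)$. With that tree, the rest of our solver takes expected time $O(m\log n\sqrt{\log\log n}\,\log(1/\epsilon))$; see Section~\ref{sec:comments}. This recovers the stronger bound of \cite{KMP11} without a chain of preconditioners.

\section{Error Reduction by Averaging}\label{sec:iter}

Fix $b\perp\one$ and let $x^*=L^+b$, so that $Lx^*=b$. The iteration needs only the following properties of its preconditioner.

\begin{definition}[$\tau$-preconditioner]\label{def:pre}
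A positive semi-definite matrix $Z\in\R^{V\times V}$, together with numbers $(\rho_e)_{e\in E}$, is a $\tau$-preconditioner for $G$ if:
\begin{enumerate}
\item $p^Ty\le\norm{p}_Z\norm{y}_L$ for all $y$ and all $p\perp\one$.
\item $\rho_e\ge r_e+\norm{\chi_e}_Z^2$ for every edge $e$.
\item $\sum_e w_e\rho_e=\tau$.
\end{enumerate}
\end{definition}

The routine below works in $J$ phases of $k$ steps. One may think of $x$ as a position, $p$ as a momentum and $z$ as a velocity. Each step pushes in the direction of the residual and then applies friction across one random edge.

\begin{algo}[H]
\textsc{Refine}

\underline{Input:} Graph $G$, $\tau$-preconditioner $(Z,\rho)$, vectors $b\perp\one$ and $x_0$, integer $k\ge1$

\underline{Output:} Vector $\bar x$, number $\beta$
\vspace{0.15cm}
\begin{algorithmic}[1]
\STATE $J:=\lceil\sqrt{8\tau/k}\,\rceil$, \ $N:=kJ$, \ $p_0:=0$
\FOR{$j=1,\dots,J$}
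\STATE $g:=(b-Lx_{j-1})/\tau$
\FOR{$t=(j-1)k+1,\dots,jk$}
\STATE $q_t:=p_{t-1}+g$, \ $z_t:=Zq_t$
\STATE Draw an edge $e_t$ independently, with $\Pr[e_t=e]=w_e\rho_e/\tau$
\STATE $\alpha_t:=\chi_{e_t}^Tz_t/\rho_{e_t}$, \ $p_t:=q_t-\alpha_t\chi_{e_t}$
\ENDFOR
\STATE $x_j:=x_{j-1}+{}$(the average of the $k$ vectors $z_t$ of this phase)
\ENDFOR
\STATE $f:=\sum_{t=1}^N\alpha_t\one_{e_t}-\frac k\tau W\Gamma(x_J-x_0)$
\RETURN $\bar x:=\frac1J\sum_{j=1}^Jx_j$ \ and \ $\beta:=2(\tau/N)^2\big(\norm{p_N}_Z^2+\norm{f}_R^2\big)$
\end{algorithmic}
\end{algo}

\begin{theorem}[Averaging]\label{thm:refine}
The output of \textsc{Refine} always satisfies $\norm{x^*-\bar x}_L^2\le\beta$. Moreover,
$$\E[\beta]\le\tfrac14\norm{x^*-x_0}_L^2.$$
\end{theorem}

\begin{proof}
We first show that $\beta$ bounds the error. When $\Gamma^Tf$ is added to $p_N$, the terms $\alpha_t\chi_{e_t}$ cancel, and
$$p_N+\Gamma^Tf=\frac k\tau\Big(\sum_{j=1}^J(b-Lx_{j-1})-L(x_J-x_0)\Big)=\frac k\tau\sum_{j=1}^J(b-Lx_j)=\frac N\tau L(x^*-\bar x).$$
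Take the inner product with $x^*-\bar x$. Since $p_N\perp\one$, property 1 and \eqref{eq:cs} give
$$\tfrac N\tau\norm{x^*-\bar x}_L^2\le\big(\norm{p_N}_Z+\norm{f}_R\big)\norm{x^*-\bar x}_L,$$
and hence $\norm{x^*-\bar x}_L^2\le\beta$.

We now bound $\E[\beta]$. Let $\E_t$ denote expectation given $e_1,\dots,e_{t-1}$; these edges determine $q_t$ and $z_t$. The choice of probabilities gives
\begin{equation}\label{eq:means}
\E_t[\alpha_t\one_{e_t}]=\tfrac1\tau W\Gamma z_t,\qquad \E_t[\rho_{e_t}\alpha_t^2]=\tfrac1\tau\norm{z_t}_L^2.
\end{equation}
Since $\sum_tz_t=k(x_J-x_0)$, the first identity shows that $f=\sum_t\big(\alpha_t\one_{e_t}-\E_t[\alpha_t\one_{e_t}]\big)$. Each summand has mean zero given the past, so the cross terms in $\E\norm{f}_R^2$ vanish. A variance is at most a second moment, so
\begin{equation}\label{eq:var}
\E\norm{f}_R^2\le\sum_t\E[r_{e_t}\alpha_t^2].
\end{equation}

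Put $y_j=x^*-x_j$, and consider a step $t$ of phase $j$, where $g=Ly_{j-1}/\tau$. We expand the squared norms of $p_{t-1}=q_t-g$ and $p_t=q_t-\alpha_t\chi_{e_t}$, using property 2 for the latter:
\begin{align*}
\norm{p_{t-1}}_Z^2&\ge\norm{q_t}_Z^2-\tfrac2\tau z_t^TLy_{j-1},\\
\norm{p_t}_Z^2&=\norm{q_t}_Z^2-2\rho_{e_t}\alpha_t^2+\norm{\chi_{e_t}}_Z^2\alpha_t^2\ \le\ \norm{q_t}_Z^2-\rho_{e_t}\alpha_t^2-r_{e_t}\alpha_t^2.
\end{align*}
Subtracting and using \eqref{eq:means}, we get the energy inequality
$$\E_t\big[\norm{p_t}_Z^2-\norm{p_{t-1}}_Z^2+r_{e_t}\alpha_t^2\big]\le\frac{2z_t^TLy_{j-1}-\norm{z_t}_L^2}\tau=\frac{\norm{y_{j-1}}_L^2-\norm{y_{j-1}-z_t}_L^2}\tau.$$
The $k$ vectors $y_{j-1}-z_t$ of phase $j$ have average $y_j$. By convexity, the right-hand sides in this phase therefore sum to at most $\frac k\tau(\norm{y_{j-1}}_L^2-\norm{y_j}_L^2)$. Now take expectations and sum over all steps. Both sides telescope, and with \eqref{eq:var} we obtain
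$$\E\big[\norm{p_N}_Z^2+\norm{f}_R^2\big]\le\tfrac k\tau\norm{y_0}_L^2.$$
Thus $\E[\beta]\le\frac{2\tau}{kJ^2}\norm{y_0}_L^2\le\frac14\norm{y_0}_L^2$.
\end{proof}

\section{Unfolded Tree}\label{sec:tree}

In this section we build a preconditioner that is a tree matrix. We begin with the standard partitioning step.

\begin{lemma}[Ball growing]\label{lem:balls}
Let $X$ be a connected subgraph of $G$ with $m_X\ge1$ edges, and let $\ell_e>0$ be arbitrary lengths on its edges. In time $O(m_X\log n)$ we can partition the vertices of $X$ into pieces such that:
\begin{itemize}
\item any two vertices of a piece are joined, inside the piece, by a path of $\ell$-length at most $1/3$;
\item the sum of $1/\ell_e$ over the edges between pieces is $O(m_X\log n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda=\lceil6\ln(m+1)\rceil$. Pick any vertex and let $B(t)$ be the closed ball of $\ell$-radius $t$ around it. Let $\mu(t)$ be the number of edges with at least one end in $B(t)$, and let $\gamma(t)$ be the sum of $1/\ell_e$ over the edges with exactly one.

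We claim that $\gamma(t)\le\lambda(1+\mu(t))$ for some $t\le1/6$. An edge $e$ contributes to $\gamma$ on an interval of length at most $\ell_e$, so the piecewise linear function $F(t)=1+\int_0^t\gamma$ is at most $1+\mu(t)$. If the claim failed, we would have $F'>\lambda F$ on every linear piece in $[0,1/6]$. Then $F(1/6)>e^{\lambda/6}\ge m+1$, a contradiction.

Make the first such ball a piece, delete it with its $\mu(t)$ incident edges, and repeat in the remaining graph. The quantities $1+\mu(t)$ add up to at most $(m_X+1)+m_X$, which gives the second property. Each ball is found by Dijkstra's algorithm, updating $\mu$ and $\gamma$ as vertices enter. The search scans only edges that are then deleted, so the total time is $O(m_X\log n)$.
\end{proof}

The following routine returns a tree whose nodes are copies of vertices of $G$, and whose edges are copies of the corresponding edges of $G$, with the same lengths. Each vertex $v$ has exactly one copy that is a terminal, and we call this copy $v$ as well.

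\begin{algo}[H]
\textsc{Unfold}

\underline{Input:} Connected induced subgraph $X$ of $G$

\underline{Output:} Rooted tree $T_X$, and a number $D_e$ for each edge $e$ of $X$
\vspace{0.15cm}
\begin{algorithmic}[1]
\STATE If $X$ has one vertex, return a copy of it, marked as a terminal
\STATE Pick a uniformly random vertex $c_X$ of $X$, and let $d(v):=d_X(v,c_X)$
\STATE $T_X:={}$a new copy of a shortest-path tree of $X$, rooted at $c_X$
\STATE Partition $X$ by Lemma~\ref{lem:balls}, with $\ell_{uv}:=r_{uv}/\max\{d(u),d(v)\}$
\STATE $D_e:=6r_e/\ell_e$ for each edge $e$ between pieces
\FOR{each piece $Y$}
\STATE Attach $T_Y:=\textsc{Unfold}(Y)$ by identifying its root with the copy of $c_Y$ made in line 3
\ENDFOR
\RETURN $T_X$
\end{algorithmic}
\end{algo}

Here a piece is regarded as an induced subgraph, and if it has only one vertex then $c_Y$ is that vertex.

\begin{theorem}\label{thm:tree}
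In expected time $O(m\log^2n)$ we can compute a $\tau$-preconditioner $(Z,\rho)$ for $G$ such that:
\begin{itemize}
\item $Z$ is the tree matrix of a tree with at most $2n$ nodes;
\item $\tau=O(m\log^3n)$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider a call on $X$, and let $u,v$ lie in the same piece $Y$. Join them inside $Y$ by a path of $\ell$-length at most $1/3$, and let $\sigma$ be its $r$-length. On this path $d$ is at most $d(v)+\sigma$, so $\sigma\le(d(v)+\sigma)/3$. Hence
\begin{equation}\label{eq:whitney}
d_Y(u,v)\le d(v)/2.
\end{equation}

\emph{Depth and time.} Fix a vertex $v$ of $X$, and list the vertices of $X$ by their distance from $v$. By \eqref{eq:whitney}, every other vertex of the piece $Y$ containing $v$ comes before $c_X$ in this list. The position of $c_X$ is uniform, so $\E[|Y|-1]\le(|X|-1)/2$. After $h=\lceil2\log_2n\rceil+1$ levels of partitioning, the probability that $v$ is not alone in its piece is therefore at most $n2^{-h}\le1/(2n)$. So with probability at least $1/2$, all pieces are single vertices after $h$ levels. We run $\textsc{Unfold}(G)$, and start again whenever it needs more than $h$ levels. The calls on one level work on disjoint subgraphs and take $O(m\log n)$ time in total. Thus the expected time is $O(m\log^2n)$, and the resulting tree $T$ contains at most $h$ copies of each edge.

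\emph{Distances.} We claim that each terminal $v$ of $T_X$ is within distance $3d_X(v,c_X)$ of the root of $T_X$. This is clear for a single vertex. Otherwise, by induction and \eqref{eq:whitney}, the distance is at most
$$3d_Y(v,c_Y)+d(c_Y)\le4d_Y(v,c_Y)+d(v)\le3d(v).$$
Each edge $e=uv$ of $G$ lies between pieces in exactly one call. In that call the claim gives $d_T(u,v)\le3d(u)+3d(v)\le D_e$. Since $w_eD_e=6/\ell_e$, summing Lemma~\ref{lem:balls} over the $h$ levels yields $\sum_ew_eD_e=O(hm\log n)$.

\emph{The preconditioner.} Put $Z=hZ_T$ and $\rho_e=r_e+hD_e$. Then $Z$ is the matrix of the tree obtained by pruning $T$ to $V$ and multiplying its lengths by $h$. Property 2 follows from \eqref{eq:tree}, and
$$\tau=m+h\sum_ew_eD_e=O(m\log^3n).$$
For property 1, give every copy of a vertex $v$ the value $y_v$. For an edge $a$ of $T$, let $\Delta_a$ be the value at its lower end minus the value at its upper end. Then $y_v$ is the value at the root plus the sum of $\Delta_a$ over the edges above $v$. So for $p\perp\one$,
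\begin{equation}\label{eq:dom}
p^Ty=\sum_ap(a)\Delta_a\le\Big(h\sum_ar_a\,p(a)^2\Big)^{1/2}\Big(\frac1h\sum_a\frac{\Delta_a^2}{r_a}\Big)^{1/2}\le\norm{p}_Z\norm{y}_L.
\end{equation}
The last step holds because each edge of $G$ has at most $h$ copies in $T$.
\end{proof}

\section{Solving using Unfolded Trees}\label{sec:solver}

As written, every step of \textsc{Refine} handles vectors of length $n$. However, the edges of a phase can be drawn in advance, and then only the scalars $\alpha_t$ have to be found one after another.

\begin{lemma}[Batching]\label{lem:batch}
Suppose that $Z$ is given as the matrix of a tree with $O(n)$ nodes, and let $k=\lceil m/\log_2n\rceil$. Then \textsc{Refine} can be executed in time $O(\sqrt{m\tau\log n})$.
\end{lemma}

\begin{proof}
Consider one phase. Number its steps $1,\dots,k$, and let $p$ be the momentum at its start. Draw the $k$ edges, each by binary search in a table of cumulative probabilities. Since $q_t=p+tg-\sum_{s<t}\alpha_s\chi_{e_s}$, the $\alpha_t$ solve the triangular system
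$$\rho_{e_t}\alpha_t+\sum_{s<t}(\chi_{e_t}^TZ\chi_{e_s})\,\alpha_s=\chi_{e_t}^T(Zp+tZg),\qquad t=1,\dots,k.$$
Its right-hand side is computed in $O(m)$ time.

We solve the system by halving. Prune the tree to the ends of the $k$ edges, which leaves at most $4k$ nodes. If $k=1$, one division suffices. Otherwise, find the first half of the unknowns recursively. Compute $Z\sum_{s\le k/2}\alpha_s\chi_{e_s}$ on the pruned tree, and use it to move their contribution to the right-hand side of the remaining equations. Then find the second half recursively. Both recursive calls start from the pruned tree, so after the first pruning the cost obeys $C(k)=C(\lfloor k/2\rfloor)+C(\lceil k/2\rceil)+O(k)$. Thus $C(k)=O(k\log 2k)=O(m)$.

Given the $\alpha_t$, the new momentum and the change in position are
$$p+kg-\sum_s\alpha_s\chi_{e_s}\qquad\text{and}\qquad Z\Big(p+\frac{k+1}2\,g-\sum_s\frac{k-s}k\,\alpha_s\chi_{e_s}\Big).$$
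So a phase takes $O(m)$ time. Since $\tau\ge m$, there are $J=O(\sqrt{(\tau/m)\log n})$ phases, and $\bar x$, $f$ and $\beta$ take $O(mJ)$ further time.
\end{proof}

The solver calls \textsc{Refine} until the error bound it reports is small enough.

\begin{algo}[H]
\textsc{SolveLaplacian}

\underline{Input:} Connected graph $G$, vector $b\perp\one$, error $0<\epsilon\le1/2$

\underline{Output:} Approximation $x$ of $x^*=L^+b$
\vspace{0.15cm}
\begin{algorithmic}[1]
\STATE Compute $(Z,\rho)$ by Theorem~\ref{thm:tree}, and let $x:=0$
\REPEAT
\STATE $(x,\beta):=\textsc{Refine}(G,(Z,\rho),b,x,\lceil m/\log_2n\rceil)$
\UNTIL{$\beta\le(\epsilon/3)^2\norm{x}_L^2$}
\RETURN $x$
\end{algorithmic}
\end{algo}

\begin{theorem}\label{thm:lap}
The output of \textsc{SolveLaplacian} always satisfies $\norm{x-x^*}_L\le\frac\epsilon2\norm{x^*}_L$. Its expected running time is $O(m\log^2n\log(1/\epsilon))$.
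\end{theorem}

\begin{proof}
If $b=0$, the first call returns $x=0$ and $\beta=0$, so assume $b\ne0$. When the loop stops, Theorem~\ref{thm:refine} gives
$$\norm{x-x^*}_L\le\tfrac\epsilon3\norm{x}_L\le\tfrac\epsilon3\big(\norm{x^*}_L+\norm{x-x^*}_L\big),$$
which implies the error bound.

For the time, imagine that the loop runs forever, and let $\beta_i$ be the number returned by call $i$. The two parts of Theorem~\ref{thm:refine} give $\E[\beta_i]\le4^{-i}\norm{x^*}_L^2$ by induction. If $\beta_i\le(\epsilon/4)^2\norm{x^*}_L^2$, then $\norm{x}_L\ge\frac34\norm{x^*}_L$ and the stopping test succeeds. By Markov's inequality, more than $i$ calls are needed with probability at most $16\,\epsilon^{-2}4^{-i}$. The expected number of calls is therefore $O(\log(1/\epsilon))$. By Theorem~\ref{thm:tree} and Lemma~\ref{lem:batch}, the first line takes expected time $O(m\log^2n)$, and each call takes time $O(\sqrt{m\cdot m\log^3n\cdot\log n})=O(m\log^2n)$.
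\end{proof}

Theorem~\ref{thm:main} now follows from the linear-time reduction in the Appendix.

\section{Comments / Extensions}\label{sec:comments}

Any spanning tree $T$ of $G$ gives a preconditioner, with $Z=Z_T$ and $\rho_{uv}=r_{uv}+d_T(u,v)$. Property 1 is \eqref{eq:dom} with $h=1$, and $\tau$ is $m$ plus the total stretch. The distances $d_T(u,v)$ can be found in $O(m\log n)$ time by repeatedly halving the edge list and pruning. Lemma~\ref{lem:batch} and the proof of Theorem~\ref{thm:lap} then give the bound stated in Section~\ref{sec:impl}.

Like the theorem of \cite{KMP10}, ours counts exact arithmetic operations. We have not analyzed rounding errors, whereas \cite{KOSZ13} also proves numerical stability. It would be interesting to know whether the energy inequality gives an equally short analysis in finite precision.

\section{Appendix: The Complete Solver}

The passage from SDD matrices to Laplacians is Gremban's double cover \cite{Gre96}. We include the argument so that Theorem~\ref{thm:main} depends on no citation.

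\medskip\noindent\textbf{The double cover.} Given $A$, form a graph $H$ on the vertices $1,\dots,n,1',\dots,n'$ as follows.
\begin{itemize}
\item For $i<j$ with $A_{ij}<0$, add the edges $ij$ and $i'j'$, with weight $|A_{ij}|$.
\item For $i<j$ with $A_{ij}>0$, add the edges $ij'$ and $i'j$, with weight $A_{ij}$.
\item If $s_i=A_{ii}-\sum_{j\ne i}|A_{ij}|$ is positive, add the edge $ii'$, with weight $s_i/2$.
\end{itemize}
This graph is simple and has at most $m$ edges. It has no isolated vertex, because $A$ has no zero row.

\begin{algo}[H]
\textsc{Solve}

\underline{Input:} SDD matrix $A$, vector $b$, error $0<\epsilon\le1/2$

\underline{Output:} Approximation $x$ of $A^+b$
\vspace{0.15cm}
\begin{algorithmic}[1]
\STATE Build the double cover $H$
\FOR{each connected component $C$ of $H$}
\STATE Let $b_C$ be the restriction of $(b,-b)$ to $C$, with its mean subtracted
\STATE $y_C:=\textsc{SolveLaplacian}(C,b_C,\epsilon)$
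\ENDFOR
\STATE Assemble the vectors $y_C$ into $(y,y')\in\R^{2n}$
\RETURN $x:=(y-y')/2$
\end{algorithmic}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the Laplacian of $H$. By construction, $L(u,-u)=(Au,-Au)$ for all $u\in\R^n$. So $L$ preserves the subspace of vectors $(u,-u)$. Being symmetric, it also preserves the orthogonal complement, which consists of the vectors $(u,u)$. It follows that $L^+(b,-b)=(A^+b,-A^+b)$, and that projecting onto the first subspace does not increase the $L$-norm. The projection of $(y,y')$ is $(x,-x)$.

Subtracting a constant on a component changes $(b,-b)$ by a vector in the kernel of $L$, which does not affect $L^+(b,-b)$. Squared $L$-norms add over the components, so Theorem~\ref{thm:lap} gives
$$2\norm{x-A^+b}_A^2\le\norm{(y,y')-L^+(b,-b)}_L^2\le\frac{\epsilon^2}4\norm{L^+(b,-b)}_L^2=\frac{\epsilon^2}2\norm{A^+b}_A^2.$$
Hence $\norm{x-A^+b}_A\le\frac\epsilon2\norm{A^+b}_A$. If $A^+b\ne0$, this is less than $\epsilon\norm{A^+b}_A$. If $A^+b=0$, every $b_C$ vanishes and $x=0$. The expected running times on the components add up to $O(m\log^2n\log(1/\epsilon))$, and the remaining work is $O(m)$.
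\end{proof}

\end{document}
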